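\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Artin monoids without Euclidean triangles are biautomatic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an Artin monoid is biautomatic whenever its Coxeter diagram has no irreducible affine subdiagram of rank at least three. The normal form is new. We also show that, for one of these monoids, neither the low elements nor the smallest Garside shadow give a biautomatic greedy normal form.
\end{abstract}

\maketitle

\section{Introduction}

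Let $W$ be a Coxeter group with finite generating set $S$ and exponents $m_{st}\in\{2,3,\ldots,\infty\}$. The \emph{Artin monoid} $A^+$ has generators $S$ and, for each finite $m_{st}$, the relation $sts\cdots=tst\cdots$, with $m_{st}$ letters on each side. The \emph{Artin group} $A$ is the group with the same presentation. It contains $A^+$ \cite{Pa}. We write $d$ for the word metric on $A$, and $\ell\colon A\to\mathbb Z$ for the homomorphism sending $S$ to $1$. For $x,y\in A^+$, we write $x\preceq y$, and call $x$ a \emph{prefix} of $y$, if $y\in xA^+$. For a word $v\in S^*$, let $v(i)\in A^+$ be the product of the first $i$ letters of $v$, or of all of them if there are fewer than $i$.

We call $A^+$ \emph{biautomatic} if there are a constant $C$ and a regular language $\LL\subseteq S^*$, containing exactly one word $v_g$ for each $g\in A^+$, such that for all $g\in A^+$, $s\in S$ and $i\geq 0$ we have
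\begin{equation}\label{eq:ft}
d\big(v_g(i),v_{gs}(i)\big)\leq C\qquad\text{and}\qquad d\big(s\,v_g(i),v_{sg}(i)\big)\leq C.
\end{equation}
Multiplication by a generator on either side is then recognised by a word difference automaton. Since it changes length by one, the side on which words are padded is irrelevant. Thus $A^+$ is then biautomatic in each of the senses used for semigroups \cite{HT}.

\medskip

\noindent\textbf{Biautomaticity.} We say that $W$ has \emph{no Euclidean triangles} if no subset of $S$ with at least three elements generates an irreducible affine Coxeter group. Our main result is the following.

\begin{thm}\label{thm:main}
If $W$ has no Euclidean triangles, then $A^+$ is biautomatic.
\end{thm}

The hypothesis holds, for example, in type FC, for word hyperbolic $W$, when all $m_{st}\geq 4$, and when no $m_{st}$ equals $3$ or $4$. It allows arbitrary spherical subdiagrams, and it allows infinite special subgroups to commute with each other.

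The spherical case of Theorem~\ref{thm:main} is part of classical Garside theory \cite{Ch,DDGKM}, and for the right-angled case see \cite{Pi}. The Coxeter groups with no Euclidean triangles were proved to be biautomatic in \cite{NR,CM}, before Osajda and Przytycki treated all Coxeter groups \cite{OP}. We have not been able to remove the hypothesis from Theorem~\ref{thm:main}, and we make no claim about the biautomaticity of the group $A$.

\medskip

\noindent\textbf{Garside shadows.} An element of $A^+$ is \emph{simple} if it is represented by a word that is reduced in $W$. We identify $W$ with the set of simple elements. A \emph{Garside shadow} is a subset $F\subseteq W$ that contains $S$ and is closed under suffixes and under existing joins. The smallest elements of the Shi parts, called \emph{low elements}, form a finite Garside shadow \cite{DH,DFHM,PY}. Przytycki and Yau proved that so do the smallest elements of the cone type parts \cite{PY}, and theirs is the smallest Garside shadow.

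Each $g\in A^+$ has a largest prefix in $F$. Removing it repeatedly gives the \emph{greedy normal form} of $g$ \cite{DDH}, whose number of factors we denote by $\|g\|_F$. For finite $F$, this normal form satisfies the second inequality in~\eqref{eq:ft}. In the group $W$, every finite Garside shadow gives a biautomatic structure \cite{DS}. One might therefore expect to deduce Theorem~\ref{thm:main} from either of the two shadows above, but this fails.

\begin{thm}\label{thm:greedy}
There is $W$ of rank four with no Euclidean triangles, and there are $p\in A^+$ and $a\in S$, with the following property. If $F$ is the set of low elements or the smallest Garside shadow, then for all $n\geq 1$ we have
\[
\|p^n\|_F\geq 6n\qquad\text{and}\qquad \|p^na\|_F\leq 5n+1.
\]
\end{thm}

The proofs in \cite{OP,DS} compare two paths running along a wall by reflecting one of them. In $A^+$ there is no such symmetry, and the two paths can be traversed at different speeds. We instead control the speed by \emph{markers}. These are bounded configurations in the partially ordered set of wall crossings of $g$. Multiplication by a generator adds a single element to that set, and so it creates only boundedly many markers.

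\medskip

In Section~\ref{sec:cross} we introduce crossings. In Section~\ref{sec:mark} we construct markers and show that they are compatible with joins and meets. We define the normal form and prove~\eqref{eq:ft} in Section~\ref{sec:nf}, and we finish the proof of Theorem~\ref{thm:main} in Section~\ref{sec:reg}. Theorem~\ref{thm:greedy} is proved in Section~\ref{sec:greedy}.

\section{Crossings}\label{sec:cross}

We use the following standard facts, see \cite{BS,Mi} or \cite[Ch~IX]{DDGKM}. For $g\in A^+$, the set $[\id,g]$ of prefixes of $g$ is a finite lattice, whose operations $\vee,\wedge$ do not depend on $g$. Distinct $s,t\in S$ have a common upper bound exactly when $m_{st}<\infty$, and then $s\vee t$ is the alternating product $\Delta_{st}$ of length $m_{st}$. Prefixes, suffixes and joins of simple elements are simple. Reversing words is an anti-automorphism of $A^+$. Hence sending $x\in[\id,g]$ to the reverse of $x^{-1}g$ turns meets into joins.

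If $x\vee y$ exists, we put $x\backslash y=x^{-1}(x\vee y)$. We have
\[
(xx')\backslash y=x'\backslash(x\backslash y)\qquad\text{and}\qquad x\backslash(yy')=(x\backslash y)\big((y\backslash x)\backslash y'\big).
\]
A Garside shadow is preserved by the partial maps $y\mapsto s\backslash y$ for $s\in S$. By the first identity, it is preserved by $y\mapsto x\backslash y$ for all $x\in A^+$. This applies in particular to the set of all simple elements. Until Section~\ref{sec:greedy}, we fix a finite Garside shadow $F$, and we let $\kappa$ be the maximal length of its elements.

\begin{lemma}\label{lem:shadow}
\begin{enumerate}[(i)]
\item If $s\in S$ and $y\preceq gs$, then $d(y\wedge g,y)\leq\kappa$.
\item For each $u\in A^+$, the words representing elements with prefix $u$ form a regular language.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $z$ be the reverse of $y^{-1}gs$. Then the reverse of $(y\wedge g)^{-1}y$ is $z\backslash s\in F$.

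For (ii), note that $u\preceq sg$ if and only if $s\backslash u$ exists and is a prefix of $g$. By the second identity above, the finite set $F^{\ell(u)}$ is preserved by the partial maps $y\mapsto s\backslash y$. These maps define an automaton with start state $u$ and accept state $\id$.
\end{proof}

Let $X^1$ be the Cayley graph of $W$. A \emph{wall} is the fixed point set in $X^1$ of a reflection, and it separates $X^1$ into two half-spaces. Two walls \emph{intersect} if they are distinct and their reflections generate a finite group. Distinct walls that do not intersect are \emph{parallel}, and then each lies in a half-space of the other. There is a bound $D$ on the size of a set of pairwise intersecting walls \cite{NR}.

Let $V$ be the real vector space with basis $(\alpha_s)_{s\in S}$, with the symmetric bilinear form given by $(\alpha_s,\alpha_s)=1$ and
\[
(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})\ \text{ if }m_{st}<\infty,\qquad (\alpha_s,\alpha_t)=-2\ \text{ if }m_{st}=\infty.
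\]
The value $-2$, in place of the usual $-1$, is needed in Lemma~\ref{lem:cone}. The group $W$ acts on $V$ by reflections. The \emph{root} of the directed edge from $w$ to $ws$ in $X^1$ is $w\alpha_s$. This identifies roots with walls equipped with a direction of crossing. Two walls with roots $\gamma,\gamma'$ intersect if and only if $|(\gamma,\gamma')|<1$. Since finite subgroups of $W$ are conjugate into finite special subgroups, the values $(\gamma,\gamma')$ for intersecting walls belong to a finite set $\mathcal C$ \cite{BH}.

A root $\gamma'$ \emph{dominates} $\gamma$ if the half-space entered by crossing $\gamma'$ is contained in the one entered by crossing $\gamma$. Let $K$ be the set of nonnegative combinations $z$ of the $\alpha_s$ satisfying $(z,\alpha_s)\leq 0$ for all $s\in S$. The \emph{imaginary cone} $Z=\bigcup_{w\in W}wK$ consists of nonnegative combinations of the $\alpha_s$. If $\gamma'$ dominates $\gamma$, then $\gamma'-\gamma\in Z$. See \cite[\S4]{Fu} or \cite{Dy}, where forms such as ours are allowed.

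From now on, we assume that $W$ has no Euclidean triangles. The next lemma is well known.

\begin{lemma}\label{lem:cone}
For $z,z'\in Z$ we have $(z,z')\leq 0$. If $z\neq 0$, then $(z,z)<0$.
\end{lemma}

\begin{proof}
After translating both vectors we can assume $z\in K$, which gives the first assertion. Suppose $z\neq 0$ and $(z,z)=0$. Then $(z,\alpha_s)=0$ for each $s$ in the support of $z$. Let $J$ be an irreducible component of this support. The Gram matrix of $(\alpha_s)_{s\in J}$ has a positive vector in its kernel, so it is positive semidefinite by the Perron--Frobenius theorem. In particular, it has no entry $-2$. Thus $J$ is of irreducible affine type with $|J|\geq 3$, which is a contradiction.
\end{proof}

\begin{defin}
A word $v\in S^*$ labels an edge-path in $X^1$ starting at $\id$, which need not be geodesic. A \emph{crossing} of $v$ is a pair $e=(\W,k)$, where $\W$ is a wall crossed by this path at least $k\geq 1$ times. We identify $e$ with the $k$-th edge of the path that crosses $\W$, and we denote its wall by $\W_e$ and its root by $\gamma_e$. Let $<$ be the transitive closure of the relation `$e$ occurs before $e'$, and $\W_e,\W_{e'}$ are equal or parallel'.
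\end{defin}

A defining relation of $A^+$ reverses a sequence of consecutive crossings whose walls pairwise intersect. Hence the crossings, their roots and the partial order $<$ depend only on the element $g\in A^+$ represented by $v$. We denote this partially ordered set by $E(g)$. It is a heap in the sense of \cite{Vi}.

Incomparable crossings have intersecting walls, so antichains in $E(g)$ have at most $D$ elements. Consequently, any $m$ crossings include a chain of size at least $m/D$. For $x\preceq g$, the set $E(x)$ is a lower set of $E(g)$. A set $P\subseteq E(g)$ is \emph{convex} if $e<e'<e''$ and $e,e''\in P$ imply $e'\in P$. A convex set is \emph{straight} if its elements have distinct walls. For example, if $x\preceq z\preceq g$ and $x^{-1}z$ is simple, then $E(z)\setminus E(x)$ is straight.

\begin{lemma}\label{lem:straight}
If $e<e'$ belong to a straight set $P$, then $\gamma_{e'}-\gamma_e\in Z\setminus\{0\}$.
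\end{lemma}

\begin{proof}
It suffices to show that $\gamma_{e'}$ dominates $\gamma_e$. Since $P$ is convex and dominance is transitive, we can assume that $\W_e$ and $\W_{e'}$ are parallel. A crossing of either of these walls occurring between $e$ and $e'$ would belong to $P$, so there is none. Hence $\W_{e'}$ lies in the half-space entered at $e$, and $\W_e$ lies in the half-space left at $e'$. This gives the required inclusion of half-spaces.
\end{proof}

\begin{rem}\label{rem:polygon}
Suppose $x\Delta_{st}\preceq g$. The elements of $E(x\Delta_{st})\setminus E(x)$ occur in opposite orders along the two words for $\Delta_{st}$, so they are pairwise incomparable. We call the first and the last of them \emph{outer}. The roots of the outer crossings are $x\alpha_s$ and $x\alpha_t$, and the remaining roots are positive combinations of these two.
\end{rem}

\section{Markers}\label{sec:mark}

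Put $\beta=|\mathcal C|^{|S|}+2$ and $\lambda=6^{|S|+1}\beta D$. For sets of crossings, $I<I'$ means that $e<e'$ for all $e\in I$ and $e'\in I'$.

\begin{defin}\label{def:marker}
A \emph{marker} of $g\in A^+$ consists of nonempty chains $I_1,\ldots,I_4\subseteq E(g)$ and crossings $p,p',q,q'\in E(g)$ with
\[
I_1<p<p'<I_2<I_3<q<q'<I_4,
\]
satisfying the following.
\begin{enumerate}[(i)]
\item The \emph{window} $P=\{e\in E(g)\mid \min I_1\leq e\leq\max I_4\}$ is straight, and $|P|\leq\lambda$.
\item The linear functions $\varphi=(\,\cdot\,,\gamma_p-\gamma_{p'})$ and $\psi=(\,\cdot\,,\gamma_q-\gamma_{q'})$ vanish on every root of $W$ whose wall intersects, for some $j$, all the walls of $I_j$.
\end{enumerate}
The \emph{ends} of the marker are
\[
P^-=\{e\in P\mid\varphi(\gamma_e)<0\}\qquad\text{and}\qquad P^+=\{e\in P\mid\psi(\gamma_e)>0\}.
\]
\end{defin}

Condition (ii) concerns all the walls of $W$, whether $g$ crosses them or not. This is why a marker of $g$ will remain a marker of $gs$ and of $sg$. For related uses of the bilinear form on chains of parallel walls, see \cite{Ca}.

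\begin{lemma}\label{lem:exist}
If $x\preceq z\preceq g$ and $x^{-1}z$ is simple of length $\lambda$, then $E(z)\setminus E(x)$ contains the window of a marker.
\end{lemma}

\begin{proof}
The straight set $E(z)\setminus E(x)$ contains a chain $I$ of size $6^{|S|+1}\beta$. For a chain $J$, let $V(J)\subseteq V$ be spanned by the roots whose walls intersect all the walls of $J$. Divide $I$ into six consecutive blocks of equal size. Each block $J$ satisfies $V(J)\supseteq V(I)$. If one of these inclusions is strict, then replace $I$ by that block and repeat. This happens at most $|S|$ times. We thus obtain a chain $I$ whose six blocks $J$ have size at least $\beta$ and satisfy $V(J)=V(I)$.

Choose a basis of $V(I)$ consisting of roots whose walls intersect all the walls of $I$. For $e\in I$, the products of $\gamma_e$ with the basis vectors lie in $\mathcal C$. By the pigeonhole principle, the second block contains $p<p'$ with $\gamma_p-\gamma_{p'}$ orthogonal to $V(I)$. Likewise, the fifth block contains such $q<q'$. We take the other four blocks as $I_1,\ldots,I_4$. Then (ii) holds. The window lies in $E(z)\setminus E(x)$ by convexity, which gives (i).
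\end{proof}

\begin{lemma}\label{lem:ends}
For each marker we have $I_1\subseteq P^-$ and $I_4\subseteq P^+$. Moreover, $P^-<\max I_2$ and $\min I_3<P^+$. In particular, $P^-<I_3$, $I_2<P^+$ and $P^-<P^+$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:cone} and~\ref{lem:straight}, for $e<e'$ in $P$ we have
\[
\psi(\gamma_{e'})-\psi(\gamma_e)=-(\gamma_{e'}-\gamma_e,\gamma_{q'}-\gamma_q)\geq 0,
\]
and furthermore
\[
\psi(\gamma_q)=-\psi(\gamma_{q'})=\tfrac12(\gamma_{q'}-\gamma_q,\gamma_{q'}-\gamma_q)<0.
\]
Thus $\psi$ is negative on the roots of $I_3$ and positive on the roots of $I_4$. Let $e\in P^+$. Since $\psi(\gamma_e)\neq 0$, by (ii) there is $i\in I_3$ such that $\W_e,\W_i$ do not intersect. Then $e$ and $i$ are comparable, and $\psi(\gamma_i)<\psi(\gamma_e)$ forces $i<e$.

In the same way, $\varphi$ is nondecreasing on $P$, negative on $I_1$ and positive on $I_2$. Hence each $e\in P^-$ is smaller than some element of $I_2$.
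\end{proof}

The following is the key lemma. As in the proofs of \cite[Thm~2.1]{OP} and \cite[Thm~1.1]{PY}, the existence of an extremal element reduces to a statement about residues of rank two.

\begin{lemma}\label{lem:key}
Consider a marker of $g$, and let $y,y'\preceq g$.
\begin{enumerate}[(i)]
\item If $E(y)$ and $E(y')$ are disjoint from $P^+$, then so is $E(y\vee y')$.
\item If $E(y)$ and $E(y')$ contain $P^-$, then so does $E(y\wedge y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Q$ be the set of $x\preceq g$ with $E(x)\cap P^+=\emptyset$. It is closed under prefixes, so it suffices to show that it has a largest element. We claim that if $xs,xt\in Q$ with $s\neq t\in S$, then $x\Delta_{st}\in Q$.

Otherwise, there is $e^+\in P^+$ in $E(x\Delta_{st})\setminus E(x)$. By Remark~\ref{rem:polygon}, one of the two outer crossings $e$ satisfies $\psi(\gamma_e)>0$. Say $E(xs)=E(x)\cup\{e\}$. Since $xs\in Q$, we have $e\notin P^+$, and so $e\notin P$. By Definition~\ref{def:marker}(ii), $e$ is comparable with some $i\in I_2$ and with some $j\in I_4$.

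The lower set $E(xs)$ contains $e$ but does not contain $j\in P^+$, so $e<j$. By Lemma~\ref{lem:ends}, we have $i<e^+$. Since $E(x\Delta_{st})\setminus E(x)$ is an antichain, this gives $i\in E(x)$. As $e\notin E(x)$, we obtain $i<e<j$. Thus $e\in P$, which is a contradiction, justifying the claim.

We now show, by downward induction on $\ell(x)$, that for each $x\in Q$ the set $\{z\in Q\mid x\preceq z\}$ has a largest element $\tau(x)$. If no $xs$ lies in $Q$, then $\tau(x)=x$. If $xs,xt\in Q$ are distinct, then the claim gives $\tau(xs)=\tau(x\Delta_{st})=\tau(xt)$. Thus $\tau(xs)$ is the same for all $xs\in Q$, and it serves as $\tau(x)$. Taking $x=\id$ proves (i).

(ii) Let $Q'$ be the set of $x\preceq g$ with $P^-\subseteq E(x)$. Suppose that $z=x\Delta_{st}\preceq g$ and $zs^{-1},zt^{-1}\in Q'$. By the same induction with the order reversed, it suffices to prove $x\in Q'$.

Otherwise, there is $e^-\in P^-$ in $E(z)\setminus E(x)$, and so an outer crossing $e$ satisfies $\varphi(\gamma_e)<0$. Say $E(zs^{-1})=E(z)\setminus\{e\}$. Then $e\notin P^-$, and so $e\notin P$. Again, $e$ is comparable with some $i\in I_1$ and with some $j\in I_3$. Since $i\in P^-\subseteq E(zs^{-1})$, we have $i<e$. Since $e^-<j$, the crossing $j$ lies neither in $E(x)$ nor in the antichain $E(z)\setminus E(x)$, and so $e<j$. Thus $e\in P$, which is a contradiction.
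\end{proof}

\section{Normal form}\label{sec:nf}

\begin{defin}
Let $\M$ be a set of markers of $g$, and let $x\preceq z\preceq g$. The pair $(x,z)$ is \emph{$\M$-short} if $x^{-1}z$ is simple and $E(z)\setminus E(x)$ does not meet both ends of any marker in $\M$.
\end{defin}

Since $P^-<P^+$, the condition on a marker is equivalent to the implication
\begin{equation}\label{eq:short}
E(z)\cap P^+\neq\emptyset\ \Longrightarrow\ P^-\subseteq E(x).
\end{equation}
Pairs with $\ell(x^{-1}z)\leq 1$ are always $\M$-short. The next lemma takes the place of the two domino rules of Garside theory \cite[Ch~III]{DDGKM}.

\begin{lemma}\label{lem:short}
If $(x,z)$ and $(x',z')$ are $\M$-short, then so are $(x\vee x',z\vee z')$ and $(x\wedge x',z\wedge z')$.
\end{lemma}

\begin{proof}
Let $y=x\vee x'$. The element $y^{-1}(y\vee z)=(x^{-1}y)\backslash(x^{-1}z)$ is simple, and so is $y^{-1}(y\vee z')$. Hence their join $y^{-1}(z\vee z')$ is simple. By reversal, $(x\wedge x')^{-1}(z\wedge z')$ is simple as well.

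It remains to verify~\eqref{eq:short}. If $E(z\vee z')$ meets $P^+$, then by Lemma~\ref{lem:key}(i) so does, say, $E(z)$. Then $P^-\subseteq E(x)\subseteq E(x\vee x')$. If $E(z\wedge z')$ meets $P^+$, then both $E(z)$ and $E(z')$ do. Then $P^-$ lies in both $E(x)$ and $E(x')$, and Lemma~\ref{lem:key}(ii) applies.
\end{proof}

By Lemma~\ref{lem:short}, for each $x\preceq g$ there is a largest $z\preceq g$ such that $(x,z)$ is $\M$-short. We denote it by $f_\M(x)$. We have $f_\M(x)\neq x$ unless $x=g$. The map $f_\M$ preserves $\preceq$, since for $x\preceq x'$ the pair $(x',f_\M(x)\vee x')$ is $\M$-short. Consequently,
\begin{equation}\label{eq:chain}
\text{if $(y_0,y_1),\ldots,(y_{m-1},y_m)$ are $\M$-short, then $y_m\preceq f_\M^m(y_0)$.}
\end{equation}

\begin{defin}
Let $f_g=f_\M$, where $\M$ is the set of all markers of $g$. Put $x_k=f_g^k(\id)$, so that $x_k=g$ for large $k$. Fix a word for each simple element, and let $v_g$ be the concatenation of the words for $x_0^{-1}x_1,\ x_1^{-1}x_2,\ldots$ We set $\LL=\{v_g\mid g\in A^+\}$.
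\end{defin}

By Lemma~\ref{lem:exist}, and since the ends of a marker are nonempty, we have $\ell(x^{-1}f_g(x))<\lambda$ for all $x\preceq g$.

\begin{lemma}\label{lem:ft}
The language $\LL$ satisfies~\eqref{eq:ft}.
\end{lemma}

\begin{proof}
Let $g'=gs$ or $g'=sg$. Let $e_0\in E(g')$ be the crossing of the additional letter $s$, which is respectively maximal or minimal in $E(g')$. We identify $E(g)$ with $E(g')\setminus\{e_0\}$, where for $g'=sg$ all the walls and roots are translated by $s$. Since $e_0$ does not lie strictly between two crossings, the markers of $g$ become exactly the markers of $g'$ whose windows omit $e_0$. Let $\M$ be the set of these markers. We consider the maps $f=f_{g'}$ and $f_\M$ on $[\id,g']$.

We claim that for $c=2\lambda^2D$, all $y\preceq g'$ and all $k\geq 0$ we have
\begin{equation}\label{eq:compare}
f^k(y)\preceq f_\M^k(y)\preceq f^{k+c}(y).
\end{equation}
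The first inequality follows from~\eqref{eq:chain}. For the second, let $N$ be the union of the windows containing $e_0$. Each $e\in N$ is comparable with $e_0$, and the closed interval between $e$ and $e_0$ has at most $\lambda$ elements. Since $e_0$ is extremal, chains in $N$ have at most $\lambda$ elements, and so $|N|\leq\lambda D$.

Put $y_k=f^k_\M(y)$. If $E(y_{k+1})\setminus E(y_k)$ is disjoint from $N$, then $(y_k,y_{k+1})$ is short with respect to all the markers of $g'$. This leaves at most $\lambda D$ exceptional values of $k$. For each of them we have $\ell(y_k^{-1}y_{k+1})<2\lambda$. Indeed, otherwise a word for $y_k^{-1}y_{k+1}$ would have $\lambda$ consecutive crossings distinct from $e_0$, and by Lemma~\ref{lem:exist} they would contain the window of a marker in $\M$. We can thus subdivide each exceptional pair into fewer than $2\lambda$ pairs differing by one letter. Applying~\eqref{eq:chain} to $f$ justifies the claim.

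Let $x_k=f_g^k(\id)$ and $x'_k=f^k(\id)$. Suppose first $g'=sg$. Then $sx_k=f_\M^k(s)$. Since $\id\preceq s\preceq f(\id)$, from~\eqref{eq:compare} we obtain $x'_k\preceq sx_k\preceq x'_{k+c+1}$. Hence $d(sx_k,x'_k)\leq\lambda(c+1)$.

Suppose now $g'=gs$, and let $y_k=f_\M^k(\id)$. We prove by induction that $y_k\wedge g=x_k$. If this holds for $k$, then by Lemma~\ref{lem:short}, applied to $(y_k,y_{k+1})$ and $(g,g)$, the pair $(x_k,y_{k+1}\wedge g)$ is $\M$-short. Thus $y_{k+1}\wedge g\preceq x_{k+1}$. Conversely, $x_{k+1}\preceq f_\M(x_k)\preceq f_\M(y_k)=y_{k+1}$, which completes the induction. By Lemma~\ref{lem:shadow}(i) and~\eqref{eq:compare}, we obtain $d(x_k,x'_k)\leq\kappa+\lambda c$.

In both cases $d(hx_k,x_k')\leq c'=\kappa+\lambda(c+1)$, where $h=s$ or $h=\id$. It follows that $|\ell(x_k)-\ell(x'_k)|\leq c'+1$. Given $i\leq\ell(g')$, choose $k$ with $|i-\ell(x_k)|\leq\lambda$. Then $d(v_g(i),x_k)\leq\lambda$ and $d(v_{g'}(i),x'_k)\leq\lambda+c'+1$. This proves~\eqref{eq:ft} with $C=2\lambda+2c'+1$.
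\end{proof}

\section{Regularity}\label{sec:reg}

The crossings of a marker can be far apart in a given word for $g$. To recognise them, we use the $\mathrm{CAT}(0)$ cube complex $X$ of Niblo and Reeves \cite{NR}. Its $1$-skeleton contains the Cayley graph $X^1$. Its hyperplanes correspond to the walls, and two edges at a vertex span a square if and only if their walls intersect. Since $W$ has no Euclidean triangles, it acts cocompactly on $X$ \cite{CM,Ca}. By a theorem of Haglund and Wise \cite{HW2}, there is a torsion-free subgroup $W_0$ of finite index in $W$ such that the finite complex $Y=W_0\backslash X$ is special. Thus, after possibly passing to a further finite index subgroup, $Y$ admits a local isometry to the Salvetti complex of a finitely generated right-angled Artin group \cite{HW1}.

We label the directed edges of $X$ and $Y$ by the generators of that group and their inverses. Two labels are \emph{independent} if they come from distinct commuting generators. The label of a directed edge of $X$ depends only on its wall and the direction of crossing. Edges starting at the same vertex have distinct labels, and they span a square if and only if their labels are independent. In particular, each crossing has a label.

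\begin{lemma}\label{lem:trace}
Let $v$ be a word representing $g$. Each linear extension of the order $<$ on $E(g)$ is the sequence of crossings of an edge-path in $X$ starting at $\id$. Moreover, $<$ coincides with the transitive closure $<'$ of the relation `$e$ occurs before $e'$ in $v$, and their labels are not independent'.
\end{lemma}

\begin{proof}
Consider a linear extension of both $<$ and $<'$ that comes from an edge-path in $X$, for example the one given by $v$. Two consecutive terms are incomparable for $<$ exactly when their walls intersect. They are incomparable for $<'$ exactly when their labels are independent. Both conditions say that the two edges span a square. In that case, pushing the path across the square interchanges the two terms and gives another linear extension of the same kind.

Any two linear extensions of a finite partial order are connected by interchanges of consecutive incomparable terms. Hence $<$ and $<'$ have the same linear extensions, and all of them come from edge-paths. A finite partial order is determined by its linear extensions.
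\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:ft}, it remains to prove that $\LL$ is regular. Call a property of a word $v\in S^*$, together with some of its positions and sets of positions, \emph{definable} if it can be expressed in monadic second-order logic. By the B\"uchi--Elgot--Trakhtenbrot theorem \cite{Bu}, this is equivalent to being recognised by a finite automaton reading $v$ with these positions and sets marked. Let $g$ be the element represented by $v$. We identify $E(g)$ with the set of positions of $v$.

An automaton following the image in $Y$ of the path of $v$ computes the label of each position. Transitive closures of definable relations are definable, so $<$ is definable by Lemma~\ref{lem:trace}.

We claim that being the pair of ends of a marker is definable. Let $P$ be a closed interval of $E(g)$ with $|P|\leq\lambda$, which is a definable condition. Let $R$ be the set of crossings outside $P$ that are smaller than an element of $P$. Since $P$ is convex, $R$ and $R\cup P$ are lower sets. List $R$, then $P$, and then the remaining crossings, each in the order given by $v$. By Lemma~\ref{lem:trace}, this list comes from an edge-path in $X$. An automaton reading only the labels of $R$ finds the image in $Y$ of the vertex at which the subpath for $P$ starts. This vertex of $Y$, together with the sequence of labels of $P$, determines that subpath up to the action of $W_0$. Hence these data determine the order on $P$, and the tuple of roots of $P$ up to the action of $W_0$. Since Definition~\ref{def:marker} is $W$-invariant, they determine which pairs of subsets of $P$ are the ends of a marker with window $P$. There are only finitely many possible data, which justifies the claim.

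Now fix a simple element $u$ with $\ell(u)<\lambda$, and let $x=v(j)$. By Lemma~\ref{lem:shadow}(ii), the condition $xu\preceq g$ is a definable property of $j$. Suppose that it holds. For a label $\sigma$, let $n_\sigma$ be the number of crossings in $E(xu)\setminus E(x)$ labelled by $\sigma$. This number depends only on $u$ and the image of $x$ in $Y$. The crossings labelled by $\sigma$ form a chain, and $E(xu)$ is a lower set. Therefore $E(xu)\setminus E(x)$ consists of the first $n_\sigma$ positions after $j$ with label $\sigma$, for all $\sigma$, and so it is definable. By the claim, it is then definable that $(x,xu)$ is short with respect to all the markers of $g$.

There are finitely many such $u$, so $f_g(x)=xu$ is also a definable property of $j$. Finally, $v\in\LL$ if and only if $v$ can be cut into nonempty subwords so that the subword starting after position $j$ is the fixed word for $v(j)^{-1}f_g(v(j))$. This is definable, and so $\LL$ is regular.
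\end{proof}

\section{Greedy normal forms}\label{sec:greedy}

We need two standard facts \cite{Mi,DDGKM}. Firstly, $\|g\|_F$ is the least number of elements of $F$ with product $g$. Secondly, suppose that $u_1,\ldots,u_k$ are simple, and that each generator that is a prefix of $u_{i+1}$ is a suffix of $u_i$. Then $u_1$ is the largest simple prefix of $u_1\cdots u_k$.

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Let $S=\{a,b,c,t\}$, with
\[
m_{ab}=4,\qquad m_{bc}=5,\qquad m_{ac}=m_{at}=2,\qquad m_{bt}=m_{ct}=\infty.
\]
The only triple with finite exponents is $\{a,b,c\}$, which generates a hyperbolic triangle group. Thus $W$ has no Euclidean triangles. Let
\[
p=t\cdot cb\cdot a\cdot aba\cdot ab\cdot bab\qquad\text{and}\qquad q=t\cdot cbab\cdot ba\cdot aba\cdot ab.
\]
Since $\Delta_{ab}=abab=baba$ commutes with $a$ and $b$, we have
\[
pa=tc\,(ba\cdot aba\cdot ab)\,\Delta_{ab}=tc\,\Delta_{ab}\,(ba\cdot aba\cdot ab)=aq.
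\]
Every Garside shadow $F$ contains $t$ and the suffixes of $\Delta_{ab}$ and $\Delta_{bc}$. It also contains $cbab$, which is a suffix of $a\vee cb=acbab$. Hence it contains all the displayed factors of $p$ and $q$. In particular, $\|p^na\|_F=\|aq^n\|_F\leq 5n+1$.

Shrinking $F$ does not decrease $\|p^n\|_F$, so for the lower bound we can assume that $F$ is the set of low elements. A low element is smallest in its Shi part, so the last wall crossed by any of its reduced words is not separated from $\id$ by another wall. Therefore none of $bt,tc,tcb,cba$ is low, since for each of these words the first and the last wall are parallel. This is clear for the first two, and for the other two we have
\begin{align*}
(tc\alpha_b,\alpha_t)&=-\big(\alpha_b+2\cos(\pi/5)\alpha_c,\alpha_t\big)>1,\\
(cb\alpha_a,\alpha_c)&=-\big(\alpha_a+\sqrt2\alpha_b,\alpha_c\big)=\sqrt2\cos(\pi/5)>1.
\end{align*}
Consequently, no element having one of these four as a suffix is low. Now write
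\[
p^n=(tcba)(aba)(ab)\,(babtcba)(aba)(ab)\cdots(babtcba)(aba)(ab)\,(bab).
\]
Each bracket is a simple element with a unique reduced word, and it begins with the last letter of the preceding bracket. Thus, after deleting any initial segment of this word, the largest simple prefix of the remaining element is what remains of the first bracket. The largest low prefixes of $babtcba$, $tcba$ and $cba$ are $bab$, $t$ and $cb$, respectively. Hence the greedy normal form of $p^n$ is the sequence $t,cb,a,aba,ab,bab$ repeated $n$ times, and $\|p^n\|_F=6n$.
\end{proof}

\begin{rem}
The failure persists if the greedy factors are spelled out in the letters of $S$. Add a generator $r$ commuting with $a,b,c,t$. This replaces each of the two shadows $F$ by $F\cup Fr$. Let $m=\|p^n\|_F$ and $g=p^nr^m$. The greedy normal form of $ga$ passes through $p^nar^{5n+1}$. The $k$-th vertex of the greedy normal form of $g$, for $k\leq m$, is $x_kr^k$, where $\ell(p^n)-\ell(x_k)\geq m-k$. Its distance from $p^nar^{5n+1}$ is at least $(m-k)+|k-5n-1|\geq n-1$. Thus the first inequality in~\eqref{eq:ft} fails.
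\end{rem}

\end{document}
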